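# Pionium lifetime and ππ scattering lengths: two-loop chiral logarithms in the isospin-breaking correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isospin-breaking correction that links the pionium lifetime to the ππ scattering lengths has so far been known to one loop in chiral perturbation theory. At two loops, with virtual photons, we calculate its double logarithm and every logarithm multiplied by a low-energy constant. The same terms are obtained for the pion mass difference, together with the leading logarithm of the contribution of $(m_d-m_u)^2$. The two-loop terms are not negligible. They are largely absorbed into the quark-mass slope of the pion mass difference, which can be estimated from lattice data. The correction to the lowest-order decay width becomes $(6.5\pm0.6)\%$, in place of $(5.8\pm1.2)\%$.

---

The DIRAC experiment has measured the ground-state lifetime of pionium, $\tau=3.15^{+0.28}_{-0.26}$ fs [1]. This fixes the difference $a_0^0-a_0^2$ of the $S$-wave ππ scattering lengths, for which chiral perturbation theory (χPT) predicts $0.265\pm0.004$ [2]. The prediction refers to QCD without photons and with $m_u=m_d$, so the comparison requires an isospin-breaking correction.

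The lowest-order width goes back to Deser *et al.* [3]. Its first corrections were derived from constraint theory [4], the Bethe–Salpeter equation [5] and a nonrelativistic effective Lagrangian [6]. To first order in $\alpha$ and $(m_d-m_u)^2$, and to all orders in the chiral expansion, one has [6]

$$\Gamma_{2\pi^0}=\tfrac29\,\alpha^3p^*\,(a_0^0-a_0^2+\epsilon)^2(1+K),\qquad p^{*2}=M_{\pi^+}^2-M_{\pi^0}^2-\tfrac14\alpha^2M_{\pi^+}^2, \tag{1}$$

with $K=1.15\times10^{-2}$. Here $a_0^0-a_0^2+\epsilon=\frac{3}{32\pi}\mathrm{Re}\,T$, where $T$ is the $\pi^+\pi^-\to\pi^0\pi^0$ amplitude at threshold with its Coulomb singularities removed. The isospin limit is taken at the charged pion mass.

The theoretical uncertainty lies in $\epsilon$. Sazdjian [7] estimated the total uncertainty of the lifetime at 4%, for any size of the quark condensate. In standard χPT, Gasser, Lyubovitskij and Rusetsky [8] obtained $\epsilon$ from the one-loop amplitude of Knecht and Urech [9]. Their updated value, $\epsilon=(0.61\pm0.16)\times10^{-2}$, gives a correction of $(5.8\pm1.2)\%$ to the width [6]. That error covers only the low-energy constants, and the next chiral order was assumed negligible. Later dispersive studies go beyond one loop for the effect of the pion mass difference, but leave out virtual photons [10].

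We extend the calculation of $\epsilon$ to order $e^2p^4$. The method is Weinberg's consistency condition, used for the strong amplitudes by Colangelo and by Bijnens, Colangelo and Ecker [11]. The results are Eqs. (16), (17), (19) and (20). They do not amount to a full two-loop calculation: one single logarithm with a purely numerical coefficient (linear in the constant $Z$ below), and the terms analytic in the quark mass, remain undetermined.

Write the pion field as $U=n_0+i\boldsymbol\tau\cdot\mathbf n$ and choose the coordinates

$$\phi=\frac{n_1+in_2}{\sqrt2},\qquad x=|\phi|^2,\qquad n_0+in_3=\sqrt{1-2x}\,e^{i\theta}.$$

Define $X_{\mu\nu}=2D_{(\mu}\phi^*D_{\nu)}\phi$ and $W_{\mu\nu}=\partial_\mu\theta\,\partial_\nu\theta$. Then

$$G_{\mu\nu}\equiv D_\mu n\cdot D_\nu n=X_{\mu\nu}+\frac{\partial_\mu x\,\partial_\nu x}{1-2x}+(1-2x)W_{\mu\nu}.$$

The traces are denoted $G$, $X$ and $W$. The current $j_\mu=n_1D_\mu n_2-n_2D_\mu n_1$ satisfies $j^2=2xX-(\partial x)^2$. In these variables the Lagrangians of Refs. [9,12] become

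$$\begin{aligned}\mathcal L={}&F^2\Big[(1+\kappa_1)\big(\tfrac12G+M^2n_0\big)+\eta M^2n_0-\Delta\,x+\tfrac12\zeta n_3^2\\&\quad-\kappa_2\,xG-\tfrac12\kappa_3(1-2x)^2W-\tfrac12\kappa_4\,j^2-\kappa_5M^2x\,n_0\Big]\\&+l_1G^2+l_2G_{\mu\nu}G^{\mu\nu}+l_3M^4n_0^2 .\end{aligned}\tag{2}$$

Here $M^2=(m_u+m_d)B$, $\Delta=2e^2ZF^2$ and $\zeta=2l_7B^2(m_d-m_u)^2/F^2$, while

$$\begin{gathered}\kappa_1=\tfrac{20}{9}e^2(k_1+k_2),\qquad\kappa_2=4e^2k_2,\qquad\kappa_3=2e^2(2k_3-k_4),\\ \kappa_4=2e^2(2k_3+k_4+l_6),\qquad\kappa_5=8e^2(k_6+k_8),\qquad\eta=\tfrac{20}{9}e^2\big(k_5+k_6+\tfrac15k_7\big)-\kappa_1 .\end{gathered}\tag{3}$$

The $l_6$ term of Ref. [12] is proportional to $eF^{\mu\nu}\partial_\mu j_\nu$, up to a two-photon vertex. We have removed it by shifting the photon field by a multiple of $ej_\mu$. This leaves the contact term $-e^2F^2l_6\,j^2$, as one also sees by attaching the form factor $1-l_6t/F^2$ to both ends of a photon line. The two-photon vertices, including that of $l_5$, give only scaleless tadpoles at order $e^2$. The constant $l_4$ enters only through $F_\pi$.

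The advantage of these coordinates is that $\Delta$ appears only in the charged mass, and that the photon couples only through $X_{\mu\nu}$.

Let $N=1/16\pi^2$, $\lambda=N\ln(\mu^2/M^2)$ and $d=2e^2Z$. For each renormalized coupling $c_i$, the combination $\hat c_i=c_i+\beta_i\lambda$ is independent of $\mu$. The coefficients are [9,12]:

| $c_i$ | $l_1$ | $l_2$ | $l_3$ | $l_4$ | $\kappa_1$ | $\kappa_2$ | $\kappa_3$ | $\kappa_4$ | $\kappa_5$ | $\eta$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\beta_i$ | $\frac16$ | $\frac13$ | $-\frac14$ | $1$ | $d-\frac32e^2$ | $2d$ | $-d-\frac32e^2$ | $d-\frac{11}6e^2$ | $2d+\frac32e^2$ | $\frac32e^2$ |

The soft-photon divergence vanishes at threshold, apart from the Coulomb phase, so $M$ is the only scale. The two-loop term of an observable therefore has the form $\lambda\sum_ia_ic_i+b\lambda^2+b_1N\lambda$, plus terms free of $\lambda$. The running of the counterterms contains no $\ln M$. The part of the $\mu$-derivative proportional to $\lambda$ must then vanish by itself, which gives

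$$b=\tfrac12\sum_ia_i\beta_i.\tag{4}$$

The $a_i$ are the ultraviolet logarithms of the one-loop graphs with one vertex $c_i$. We now compute them, setting $F=M=1$ and $t=u$.

Two integration rules suffice. A real field $\varphi$ of squared mass $y_1$ has $\langle\varphi^2\rangle=-y_1\lambda$ and $\langle\partial_\mu\varphi\,\partial_\nu\varphi\rangle=-\frac14g_{\mu\nu}y_1^2\lambda$. In a bubble of total momentum $P$, let line 2 carry the momentum $zP+\ell$ and put $\omega=zy_1+(1-z)y_2-z(1-z)P^2$. The bubble contributes $\lambda\int_0^1dz$ times the product of its vertices, with

$$\ell_\mu\ell_\nu\to\tfrac12\omega\,g_{\mu\nu},\qquad\ell_\mu\ell_\nu\ell_\rho\ell_\sigma\to\tfrac18\omega^2(g_{\mu\nu}g_{\rho\sigma}+g_{\mu\rho}g_{\nu\sigma}+g_{\mu\sigma}g_{\nu\rho}),$$

and a factor $\frac12$ for identical particles.

Consider first the pion loops whose vertices have at most two derivatives. After normalizing the fields, all the vertices that contribute are contained in

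$$\begin{aligned}&\tfrac12X-y_+x+\tfrac12(W-y_0\theta^2)-f\,xW+\tfrac v2x\theta^2+\tfrac h2(\partial x)^2-\gamma\,xX-\tfrac r2x^2\\&\qquad+\tfrac w{24}\theta^4+g\,x^2W+\tfrac{g'}2x^2\theta^2+\tfrac{g''}{24}x\theta^4 .\end{aligned}\tag{5}$$

At lowest order $y_+=1+\Delta$, $y_0=f=v=h=r=w=1$, $\gamma=g=0$, $g'=\frac12$ and $g''=-1$. With $\sigma_{+,0}=s-2y_{+,0}$, the tree amplitude is $T_0=f\sigma_0+v$.

Tadpoles multiply the kinetic terms by $1+\lambda z_{0,+}$ and shift the squared masses by $\lambda\delta_{0,+}$, where

$$\begin{aligned}z_0&=2fy_+,&\delta_0&=(v-2fy_0)y_++\tfrac12wy_0,\\z_+&=(2\gamma-h)y_+,&\delta_+&=(\tfrac12v-fy_0)y_0+2(h-2\gamma)y_+^2-2ry_+ .\end{aligned}\tag{6}$$

The coefficient of $\lambda$ in the amplitude is

$$\begin{aligned}T_1={}&-(z_0+z_+)T_0-2f\delta_0+\big[4y_+(g\sigma_0-g')-\tfrac12g''y_0\big]\\&+T_0\big[h(\tfrac s2+3y_+)+\gamma(s-6y_+)-2r\big]+\tfrac w2(T_0-2fy_0)\\&+2v^2-4vfa+\tfrac83f^2a^2-f^2\sigma_0\big[\tfrac23(y_++y_0)+\tfrac s6\big],\qquad a=y_0-\tfrac s4 .\end{aligned}\tag{7}$$

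The first line contains the external-leg corrections and the six-leg tadpoles. The second contains the charged and neutral $s$-channel bubbles, and the third the $t$- and $u$-channel bubbles. Expanding Eqs. (6) and (7) in the couplings of Eq. (2) gives Table 1.

**Table 1.** Coefficients of $\lambda$ times the coupling in the first column.

| Coupling | Change in Eq. (5) per unit coupling | $T_1$ | $\delta_+$ | $\delta_0$ |
|---|---|---|---|---|
| $1$ | none | $\frac12s^2-\frac43s+\frac43$ | $-\frac12$ | $-\frac12$ |
| $\Delta$ | $y_+{:}\,1$ | $\frac43s-\frac23$ | $2$ | $-1$ |
| $l_3$ | $y_+,y_0{:}\,2;\ v{:}\,4;\ w{:}\,8;\ g''{:}-16$ | $\frac{22}3s-\frac{17}3$ | $3$ | $3$ |
| $l_3\Delta$ | both of the above | $\frac83$ | $8$ | $0$ |
| $\kappa_1$ | rescales $F^2$ | $-s^2+\frac83s-\frac83$ | $\frac12$ | $\frac12$ |
| $\eta$ | rescales $M^2$ | $-\frac43s+\frac83$ | $-1$ | $-1$ |
| $\kappa_2$ | $f,\gamma{:}\,1;\ g{:}\,2$ | $\frac32s^2-\frac{43}6s+\frac{11}3$ | $-5$ | $-2$ |
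| $\kappa_3$ | $y_0,v{:}\,1;\ f{:}-1;\ w{:}\,2;\ g,g''{:}-2;\ g'{:}\,\frac12$ | $-\frac12s^2-2s+\frac{11}3$ | $0$ | $\frac52$ |
| $\kappa_4$ | $h,\gamma{:}\,1$ | $\frac32s^2-\frac{11}2s+4$ | $-2$ | $0$ |
| $\kappa_5$ | $y_+,v{:}\,1;\ r{:}-2;\ g',g''{:}-1$ | $\frac{41}6s-\frac53$ | $\frac{13}2$ | $0$ |
| $\zeta$ | $y_0{:}-1;\ v{:}-2;\ w{:}-4;\ g''{:}\,8$ | $-\frac73s+\frac{13}6$ | $\frac12$ | $-\frac52$ |

Next come the pion loops with a vertex $l_1$ or $l_2$. The four-leg vertex is isospin symmetric. For charged momenta $q_1,q_2$ and neutral momenta $q_3,q_4$ it equals

$$8l_1(q_1q_2)(q_3q_4)+4l_2\big[(q_1q_3)(q_2q_4)+(q_1q_4)(q_2q_3)\big],$$

which on shell is $T_l=2l_1\sigma_+\sigma_0+\frac12l_2s^2$. Its tadpoles give

$$\begin{gathered}z_0=-l_1(8y_+^2+6)-l_2(2y_+^2+6),\qquad z_+=-l_1(10y_+^2+4)-l_2(7y_+^2+1),\\\delta_0=-z_0,\qquad\delta_+=-y_+z_+ .\end{gathered}\tag{8}$$

The six-leg vertex is

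$$2\big[l_1(X+W)g^{\mu\nu}+l_2(X+W)^{\mu\nu}\big](\partial_\mu x\,\partial_\nu x-2xW_{\mu\nu}),$$

and its tadpoles give $y_+T_l-[l_1(4y_+^2+12)+l_2(y_+^2+12)]\sigma_0$. The first row of Table 2 adds to this the effect of Eq. (8) on $T_0$ and that of the lowest-order Eq. (6) on $T_l$. The other rows are the bubbles with one lowest-order vertex.

**Table 2.** Coefficients of $\lambda l_1$ and $\lambda l_2$ in the amplitude, to first order in $\Delta$.

| Graphs | $l_1$ | $l_2$ |
|---|---|---|
| tadpoles | $16s-32+\Delta(24s-48)$ | $3s-6+\Delta(16s-22)$ |
| $s$, charged | $\frac{11}3s^3-\frac{70}3s^2+\frac{116}3s-12+\Delta(-\frac{44}3s^2+\frac{92}3s+8)$ | $\frac73s^3-\frac{40}3s^2+25s-12+\Delta(-\frac{29}3s^2+\frac{98}3s-16)$ |
| $s$, neutral | $\frac53s^3-\frac{28}3s^2+\frac{62}3s-16+\Delta(8-2s)$ | $\frac53s^3-10s^2+\frac{76}3s-22+\Delta(2-\frac13s)$ |
| $t$ and $u$ | $-\frac1{12}s^3-\frac23s^2+\frac{32}3s-\frac{32}3+\Delta(\frac{26}3s-\frac{40}3)$ | $\frac{11}{24}s^3+\frac43s^2-4s+\frac{16}3+\Delta(\frac43s^2-7s+\frac{28}3)$ |
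| sum | $\frac{21}4s^3-\frac{100}3s^2+86s-\frac{212}3+\Delta(-\frac{44}3s^2+\frac{184}3s-\frac{136}3)$ | $\frac{107}{24}s^3-22s^2+\frac{148}3s-\frac{104}3+\Delta(-\frac{25}3s^2+\frac{124}3s-\frac{80}3)$ |

There remain the photon loops. A photon emitted and absorbed by the charged line dresses the operators $x$ and $X_{\mu\nu}$ exactly as in scalar QED. In Feynman gauge the wave-function factor is $1+2e^2\lambda$, the mass shift is $3e^2\lambda y_+$, and the triangle graph multiplies $x$ by $1+e^2\lambda$. For $X_{\mu\nu}$, with $P=q_1+q_2$ and in units of $e^2\lambda$:

- the triangle gives $\frac23X_{\mu\nu}+(\frac53-\frac56s)g_{\mu\nu}$;
- the two graphs in which the photon leaves the operator give $-\frac{14}3X_{\mu\nu}-\frac53P_\mu P_\nu-\frac23g_{\mu\nu}$;
- the wave-function factor gives $2X_{\mu\nu}$.

The totals are

$$\delta x=3e^2\lambda\,x,\qquad\delta X_{\mu\nu}=e^2\lambda\big[-2X_{\mu\nu}-\tfrac53P_\mu P_\nu+(1-\tfrac56s)g_{\mu\nu}\big].\tag{9}$$

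Together with the mass shift, the trace of Eq. (9) agrees with the equation of motion $X=(\Box+2y_+)x$. We contract Eq. (9) with $W^{\mu\nu}$, using $W=-\sigma_0$, $P_\mu P_\nu W^{\mu\nu}=-s^2/2$ and $X_{\mu\nu}W^{\mu\nu}=s^2/4$. Including the mass shift in $\sigma_+$, the photon contributions are

$$\begin{gathered}T_1=e^2\big[3(s-1)+6l_1(s-2)^2+l_2(\tfrac73s^2-\tfrac{16}3s+4)\big],\\\delta_+=e^2(3+6l_3),\qquad\delta_0=0.\end{gathered}\tag{10}$$

These coefficients pass three checks.

1. The terms without $c_i$ reproduce the one-loop logarithms of Ref. [9].
2. The isospin-symmetric terms reproduce the corresponding two-loop logarithms of the strong amplitude and of the pion mass [13].
3. Since $n_0^2=1-n_1^2-n_2^2-n_3^2$, isospin symmetry implies that the mass shift linear in $l_3$ equals $2\,\partial M_{\pi^+}^2/\partial\Delta+\partial M_{\pi^0}^2/\partial\Delta$ at fixed $e$. Equation (4), Table 1 and Eq. (8) give $\frac{25}4\lambda^2$ and $-\lambda^2$ for these two derivatives. They predict a term $\frac{23}2l_3\lambda^2$ in the *three-loop* pion mass, which is the value found in Ref. [14].

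We now pass to physical variables, keeping $F=1$ and writing $m=M^2$. The sign $\simeq$ means that we display the $\hat c_i$ at one loop and the terms $\lambda c_i$ at two loops. A product $\hat c_i\hat c_j$ contributes $\lambda(\beta_ic_j+\beta_jc_i)$ to the latter. The finite one-loop parts, omitted for the moment, cannot produce such terms. The $\lambda^2$ terms are restored at the end by Eq. (4).

In the isospin limit the squared pion mass $y$ and the amplitude $T_s$ are

$$y\simeq m+2\hat l_3m^2+\lambda m^3(14l_1+8l_2+3l_3),\qquad T_s\simeq s-m+2\hat l_1(s-2m)^2+\tfrac12\hat l_2s^2+\dots$$

Here and below the dots stand for the two-loop terms listed in the tables and in Eqs. (8) and (10). At fixed $s$ and $m$, the shifts of order $e^2$ follow from Eq. (2):

$$\begin{gathered}\delta_eT\simeq-(\hat\kappa_1+\hat\kappa_3)(s-m)+(\hat\kappa_2-4\hat l_1\Delta)(s-2m)+(\hat\kappa_5-\hat\eta)m+\dots,\\\delta_eM_{\pi^+}^2\simeq\Delta+m(\hat\eta+\hat\kappa_5)+\dots,\qquad\delta_eM_{\pi^0}^2\simeq m(\hat\eta+\hat\kappa_3)+\dots\end{gathered}\tag{11}$$

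The quark mass of the isospin limit must be retuned so that $y=M_{\pi^+}^2$. Hence

$$\frac{32\pi}3\,\epsilon_{\rm em}=\delta_eT+R\,\delta_eM_{\pi^+}^2,\qquad R=-\frac{\partial T_s/\partial m}{\partial y/\partial m},\qquad s=4y.\tag{12}$$

With $m=y-2\hat l_3y^2+\dots$, one finds

$$R\simeq1+(16\hat l_1-4\hat l_3)y+\lambda y^2\big(\tfrac{70}3l_1+\tfrac{112}3l_2-68l_3\big),\tag{13}$$

and therefore

$$\begin{aligned}\frac{32\pi}3\epsilon_{\rm em}\simeq{}&\Delta+y\big[-3\hat\kappa_1+2\hat\kappa_2-3\hat\kappa_3+2\hat\kappa_5+\Delta(8\hat l_1-4\hat l_3)\big]\\&+\lambda y^2\big[-7\kappa_1-7\kappa_2-\tfrac{71}6\kappa_3+4\kappa_4+\tfrac{221}6\kappa_5\\&\qquad+\Delta(\tfrac{176}3l_1+\tfrac{194}3l_2-68l_3)+e^2(72l_1+20l_2-6l_3)\big].\end{aligned}\tag{14}$$

The constant $\eta$, which depends on how the quark mass is renormalized in QED, has cancelled.

We restore dimensions and put $\xi=y/F_\pi^2$, where $F_\pi$ is the decay constant of pure QCD. From now on $\lambda$ is evaluated at $M_{\pi^+}$. The two-loop decay constant [13,14] gives

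$$F_\pi^2/F^2\simeq1+2\hat l_4\xi+\lambda\xi^2(12l_4-14l_1-8l_2).\tag{15}$$

From Eq. (11), with the finite one-loop part of Ref. [9], the electromagnetic part of $M_{\pi^+}^2-M_{\pi^0}^2$ is

$$\begin{aligned}\Delta_\pi&=\Delta+y\big[\hat\kappa_5-\hat\kappa_3+N(4e^2-d)\big]+y\,\xi\big[\lambda D+e^2(\tfrac{28}3+\tfrac{35}2Z)\lambda^2\big],\\D&=-3\kappa_2-3\kappa_3-2\kappa_4+7\kappa_5+d(18l_1+18l_2+2l_3).\end{aligned}\tag{16}$$

We use Eqs. (15) and (16) to eliminate $F$ and $\Delta$ from Eq. (14), and take the finite one-loop parts from Ref. [8]. The result is

$$\boxed{\begin{aligned}\frac{32\pi}3\,\epsilon_{\rm em}={}&A+\xi\big(-3\hat\kappa_1+2\hat\kappa_2-2\hat\kappa_3+\hat\kappa_5-15Ne^2\big)\\&+\xi^2\Big[e^2\big(\tfrac{299}6+131Z\big)\lambda^2+\lambda E\Big],\end{aligned}}\tag{17}$$

where

$$\begin{aligned}A&=\frac{\Delta_\pi}{F_\pi^2}\Big[1+\xi\big(8\hat l_1-4\hat l_3+2\hat l_4+\tfrac{23}6N\big)\Big],\\E&=-13\kappa_1-\tfrac{21}2\kappa_3+6\kappa_4+\tfrac{59}2\kappa_5+d\big(\tfrac{104}3l_1+\tfrac{116}3l_2-74l_3+\tfrac{94}3l_4\big)+e^2L,\\L&=48l_1+20l_2+6l_3+18l_4 .\end{aligned}$$

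The first line of Eq. (17) is the formula of Ref. [8], and the second line is new. The remainder at this order has the form $e^2\xi^2(b_1N\lambda+\text{const})$.

At $\mu=770$ MeV and $Z=0.7$, the double logarithm alone adds $0.09\times10^{-2}$ to $\epsilon$, or 0.7% to the width. The new terms also more than double the sensitivity to $k_6+k_8$, because $1+\frac{59}2\xi\lambda\approx2.5$.

This sensitivity can be removed. The slope $S=d\Delta_\pi/dy$ is a single-pion quantity, and to the same accuracy Eq. (16) gives

$$S=\hat\kappa_5-\hat\kappa_3+N(e^2-4d)+2\xi\big[\lambda D+e^2(\tfrac{28}3+\tfrac{35}2Z)\lambda^2\big].\tag{18}$$

We solve Eq. (18) for $\hat\kappa_5$ in the one-loop term of Eq. (17). In the two-loop term it is enough to put $\kappa_5=S+\kappa_3-3(e^2+d)\lambda$. Then

$$\boxed{\begin{aligned}\frac{32\pi}3\,\epsilon_{\rm em}={}&A+\xi S\big(1+\tfrac{31}2\xi\lambda\big)+\xi\big[-3\hat\kappa_1+2\hat\kappa_2-\hat\kappa_3+N(4d-16e^2)\big]\\&+\xi^2\Big[e^2\big(3Z-\tfrac{46}3\big)\lambda^2+\lambda E'\Big],\end{aligned}}\tag{19}$$

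$$E'=-13\kappa_1+6\kappa_2+11\kappa_3+10\kappa_4+d\big(-\tfrac43l_1+\tfrac83l_2-78l_3+\tfrac{94}3l_4\big)+e^2L .$$

The constants $k_6$ and $k_8$ have disappeared. At $Z=0.7$ the coefficient of the explicit double logarithm drops from $142$ to $-13$.

The quark mass difference is simpler. It is absent from the lowest-order Lagrangian, so its only logarithm at order $p^6$ comes from the last row of Table 1. At tree level $\zeta$ changes neither $T$ nor $M_{\pi^+}$. Equation (12) then gives $T_1(4)+\delta_+=-\frac{20}3$, that is,

$$\epsilon=\epsilon_{\rm em}-\frac5{8\pi}\,\frac{\zeta}{F_\pi^2}\,\xi\lambda ,\tag{20}$$

up to a term analytic in the quark mass.

For the numerical evaluation we take $F_\pi=92.4$ MeV, $M_{\pi^+}=139.57$ MeV and $\mu=770$ MeV, so that $\xi=2.282$ and $\lambda=0.02163$. The strong constants are [2,12,15]

$$\bar l_1=-0.4\pm0.6,\quad\bar l_2=4.3\pm0.1,\quad\bar l_3=2.9\pm2.4,\quad\bar l_4=4.4\pm0.2,\quad\bar l_6=16\pm1.$$

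We take $(k_1,k_2,k_3,k_4)=(8.4,\,3.4,\,2.7,\,1.4)\times10^{-3}$ from Ref. [16], with the uncertainty $\pm N$ suggested there. The value $\zeta=40\pm20$ MeV² covers the estimate of 0.17 MeV for the strong mass splitting [17], and leaves $\Delta_\pi=1221$ MeV².

The slope can be estimated from two ensembles of Feng, Jin and Riberdy [18] that share the same lattice spacing and volume. Their pion masses are 142 and 341 MeV. The mass splittings are 3.632 and 2.406 MeV in Feynman gauge, and 3.823 and 2.509 MeV in Coulomb gauge. Thus $\Delta_\pi$ rises by 610–625 MeV² between the two masses.

That lattice is coarse. If its artefacts are treated as a common factor, normalized to the continuum result of Ref. [18], the rise becomes 705–725 MeV². We adopt $665\pm55$ MeV². With $y_1$ and $y_2$ the two squared masses, the one-loop part of Eq. (16) converts the secant into the slope at the physical mass:

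$$S=\frac{\Delta_\pi(y_2)-\Delta_\pi(y_1)}{y_2-y_1}+3N(e^2+d)\left[\frac{y_2\ln(y_2/y)-y_1\ln(y_1/y)}{y_2-y_1}-1\right]=0.0069+0.0048 .$$

We use $S=0.012\pm0.003$, where the error includes half of the second term. With $F=86$ MeV, the same one-loop formula gives $Z=0.67$ self-consistently, and we use $Z=0.7\pm0.1$.

In units of $10^{-2}$, Eqs. (19) and (20) give the following contributions and uncertainties.

| Tree | One loop | Two-loop logarithms | $(m_d-m_u)^2$ |
|---|---|---|---|
| 0.427 | 0.215 | 0.049 | −0.005 |

| $S$ | $k_1,\dots,k_4$ | $l_i$ | $Z$ | $\zeta$ | Uncalculated terms |
|---|---|---|---|---|---|
| 0.036 | 0.033 | 0.028 | 0.010 | 0.011 | 0.05 |

For the uncalculated terms we have allowed the full size of the two-loop contribution. Adding the errors in quadrature,

$$\epsilon=(0.69\pm0.08)\times10^{-2}.\tag{21}$$

Equation (17), with $k_6+k_8=2.5\times10^{-3}$ [16] and no lattice slope, gives the compatible value $0.74\times10^{-2}$. Its error from the $k_i$ alone is $0.12\times10^{-2}$.

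The errors on the $k_i$ and on the omitted terms are dimensional estimates, and part of the gain in Eq. (21) comes from the newer input of Ref. [16]. Reference [8] instead assigned $\pm2N$ to each three-flavour constant. With that convention our total error would be $0.12\times10^{-2}$, including higher orders, against their $0.16\times10^{-2}$ without them.

For $a_0^0-a_0^2=0.265\pm0.004$, the width exceeds its lowest-order value by $(6.5\pm0.6)\%$, and

$$1/\Gamma_{2\pi^0}=(2.87\pm0.02\pm0.09)\ \text{fs}.\tag{22}$$

The first error comes from $\epsilon$ and the second from the scattering lengths. Electron vacuum polarization and the two-photon channel, each a few per mille of the width [8], are of higher order in isospin breaking and must be added separately.

A measured width now determines $a_0^0-a_0^2$ with an uncertainty of $0.0008$ from $\epsilon$, and the extracted value is lower by $0.0008$ than with the one-loop correction. This shift is far below the error of DIRAC and does not affect its agreement with standard χPT. If $\bar l_3$ is left free in order to test the size of the quark condensate, as in Ref. [7], its effect on $\epsilon$ should be retained. At fixed $S$, Eq. (19) gives $\partial\epsilon/\partial\bar l_3=1.1\times10^{-4}$, almost twice the one-loop value. Further progress requires a continuum lattice determination of $S$ near the physical pion mass and the remaining two-loop coefficient $b_1$.
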